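# On hyperbolicity and propagation of analyticity: the Gevrey index $m/(m-1)$ is sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** For semilinear hyperbolic systems with characteristics of multiplicity $m$, a solution with analytic data is known to remain analytic as long as it is bounded in a Gevrey class of order $s<m/(m-1)$. Spagnolo asked whether this bound is sharp, and whether a $C^\infty$ solution of a nonlinear hyperbolic system can lose analyticity at all. We answer both questions. For every $m\ge2$ we construct a real system of multiplicity $m$, in one space dimension, with a solution that vanishes for $t\le0$, is bounded in every Gevrey class of order $s>m/(m-1)$, and is nowhere analytic in $x$ at a dense set of positive times. The coefficients depend only on $t$ and are smooth. For even $m$ and any given $s>m/(m-1)$, we also construct a complex system of multiplicity $m$ with polynomial coefficients, for which the zero datum has a nonzero solution of Gevrey order $s$.

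**Contents.** 1. Introduction. 2. Definitions and results. 3. Oscillating solutions and reduction to a chain of differential equations. 4. Growth of the propagators and construction of the chain. 5. Contraction estimates. 6. Estimates from below and loss of analyticity.

## 1. Introduction

We study semilinear first-order systems in one space dimension,
$$\partial_tU+A(t,x)\partial_xU=f(t,x,U).\tag{1.1}$$
The system is *hyperbolic* if all eigenvalues of $A$ are real. Its *multiplicity* $m$ is the largest algebraic multiplicity of these eigenvalues. We take $A$ analytic in $x$, and $f$ analytic in $(x,U)$.

The question is whether a smooth solution with analytic initial datum has to stay analytic. We show that it does not, and that the Gevrey regularity assumed in the known positive results cannot be replaced by any order above $m/(m-1)$. Our solutions start from the zero datum, so uniqueness fails at the same index.

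The results are Theorems 2.1 and 2.2. Their proofs, in Sections 3 to 6, do not depend on the results recalled below.

### 1.1. Background

#### 1.1.1. Linear systems and strictly hyperbolic systems

For linear hyperbolic systems with analytic coefficients, the theorem of Bony and Schapira [BS] gives a global analytic solution, and Holmgren's theorem shows that there is no other solution. For nonlinear strictly hyperbolic systems, analyticity persists as long as the solution has enough derivatives. This is due to Lax [La] in one space dimension, and to Alinhac and Métivier [AM] in general.

#### 1.1.2. D'Ancona, Spagnolo and Taglialatela's results on weakly hyperbolic systems

When $m\ge2$, the Cauchy problem is well posed in the Gevrey classes $\gamma^s$ with $s<m/(m-1)$. See Bronshtein [Br] for linear equations and Kajitani [Ka] for local solutions of nonlinear systems.

Analyticity propagates for solutions that are bounded in one of these classes. D'Ancona and Spagnolo [DS] proved this for coefficients depending on time only. Spagnolo and Taglialatela [ST] proved it for (1.1), locally in cones of determinacy. These are Theorems B and C in [Sp].

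In the introduction of [Sp], Spagnolo states the following open problem, in two parts.

1. Show that the bound $s<m/(m-1)$ in Theorem B or Theorem C is sharp.
2. In particular, find a nonlinear hyperbolic system with a solution in $C^\infty(\mathbb R^2)$ that is analytic for $t<0$ and fails to be analytic at a point of $\{t=0\}$.

To our knowledge, neither part had been solved.

#### 1.1.3. Counterexamples to uniqueness

Métivier [M1] showed that Holmgren's theorem does not extend to nonlinear analytic equations. His Cauchy problems are not hyperbolic. Colombini, Jannelli and Spagnolo [CJS] gave linear hyperbolic equations without uniqueness, with coefficients that are not analytic in $x$.

Passing from one Fourier mode to the next on shrinking time intervals goes back to Pliś [Pl] and Cohen. Coiculescu and Palasek [CP] obtained non-uniqueness for the Navier–Stokes equations, from rough data, by a nonlinear transfer from high to low frequencies. Our solutions have both of these features. Here neither the data nor the coefficients contain any spatial oscillation.

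### 1.2. Overview of the paper

The solution is close to a sum $\sum_nu_n$, where $u_n$ oscillates at frequency $k_n=R^n$. The nonlinear term turns $u_{n+1}$ into a very small source at the lower frequency $k_n$. The linear part amplifies this source by a factor $e^{c\Lambda_n}$, with $\Lambda_n$ slightly below $k_n^{1-1/m}$, and this produces $u_n$. The times $t_n$ at which these steps occur decrease to $0$.

The system consists of blocks of size $m$. Their speeds are distinct, which keeps the multiplicity equal to $m$. The interactions between blocks must then be resonant at every step. We achieve this by taking the phases in $\mathbb Z[\varphi]^2$, where $\varphi$ is the golden ratio. The amplification of each mode must also stop while the mode is still small, and we arrange this in two ways.

#### 1.2.1. The real case

Smooth functions of time switch the blocks on and off. A small splitting of the eigenvalues bounds the growth of the high frequencies created earlier.

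#### 1.2.2. The polynomial case

The eigenvalues of each block split like $t^l$. The frequency $k$ grows until $t\approx k^{-1/(ml)}$ and oscillates afterwards. For $m=2$ a block is equivalent to the operator $\partial_t^2-t^{2l}\partial_x^2+i\partial_x$, of the type studied by Ivrii [Iv].

In both cases the remaining interactions are removed by a fixed point argument. We use an algebra of trigonometric series with a time weight that follows the growth of the propagator, a device also used in [M2] and [Mo].

## 2. Definitions and results

### 2.1. Gevrey classes

A function $U$ on $[-T,T]\times\mathbb R$ is *bounded in $\gamma^s$* if there is $C>0$ such that
$$|\partial_x^jU(t,x)|\le C^{j+1}\,j!^{\,s}\qquad\text{for all }t,\ x,\ j.$$
The systems in our two theorems do not depend on $x$:
$$\partial_tU+A(t)\partial_xU=f(t,U),\qquad f(t,0)=0.\tag{2.1}$$

### 2.2. Statement of the results

**Theorem 2.1 (The real case).** *Let $m\ge2$. There is a real hyperbolic system (2.1) of multiplicity $m$ on some interval $[-T,T]$, with $f$ polynomial in $U$ and all coefficients $C^\infty$ in $t$, which has a solution $U\in C^\infty([-T,T]\times\mathbb R;\mathbb R^N)$ such that:*

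1. *$U=0$ for $t\le0$, and $U$ is analytic at no point of $\{t=0\}$;*
2. *$U$ is bounded in $\gamma^s$ for every $s>m/(m-1)$;*
3. *for every rational $t\in(0,T]$, the function $U(t,\cdot)$ is nowhere analytic.*

*One may also take $f$ to be a polynomial independent of $t$. This requires adding to $U$ one component that is affine in $(t,x)$, and finitely many components that depend only on $t$ and vanish for $t\le0$. The multiplicity is unchanged.*

Thus Theorem C of [Sp] fails for every $s>m/(m-1)$. This settles the first part of the problem.

**Theorem 2.2 (The polynomial case).** *Let $m\ge2$ be even and let $s>m/(m-1)$. There are $T>0$, a real matrix $A(t)$ polynomial in $t$, and a holomorphic polynomial $f:\mathbb C^N\to\mathbb C^N$ with $f(0)=0$, such that:*

1. *the system (2.1) is hyperbolic of multiplicity $m$ on $[-T,T]$, and strictly hyperbolic for $0<|t|\le T$;*
2. *it has a solution $U\in C^\infty([-T,T]\times\mathbb R;\mathbb C^N)$, bounded in $\gamma^s$, which vanishes for $t\le0$ and is analytic at no point of $\{t=0\}$.*

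The first statement of the following corollary settles the second part of the problem.

**Corollary 2.3.**

1. *For every $s>1$ there is a real hyperbolic system (2.1) on $\mathbb R^2$, analytic in all variables, with a solution $U\in C^\infty(\mathbb R^2)$ that is bounded in $\gamma^s$, vanishes for $t\le0$, and is analytic at no point of $\{t=0\}$.*
2. *There is a real hyperbolic system (1.1) on a strip $|t|<\delta$, analytic in all variables, with a smooth solution that vanishes for $t\le0$, and is nonzero and compactly supported in $x$ for each $t\in(0,\delta)$.*

**Remark 2.4.** We make no claim at the endpoint $s=m/(m-1)$. Written in real variables, the system of Theorem 2.2 has multiplicity $2m$. We do not know whether the index is sharp for real systems that are analytic in $t$ as well as in $x$.

## 3. Oscillating solutions and reduction to a chain of differential equations

For a complex vector $z$, we write $\langle z\rangle=\operatorname{Re}z$ in the real case and $\langle z\rangle=z$ in the polynomial case.

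### 3.1. Phases and nonlinear terms

Let $\varphi=(1+\sqrt5)/2$. The group $\Gamma=\mathbb Z[\varphi]^2\subset\mathbb R^2$ has the basis
$$\eta_1=(1,0),\quad\eta_2=(\varphi,0),\quad\eta_3=(0,1),\quad\eta_4=(0,\varphi).$$
Throughout, $R$ is a large integer power of $\varphi$. Since $\varphi^{-1}=\varphi-1$, we have $R^{-1}\Gamma=\Gamma$. In this basis, multiplication by $\varphi^{-1}$ is diagonalizable with eigenvalues $\varphi^{-1}$ and $-\varphi$. Hence, for fixed $\zeta\in\Gamma$, the coordinates of $R^{-1}\zeta$ are $O(R)$.

A *label* is a triple $\alpha=(\tau_\alpha,\xi_\alpha,o_\alpha)\in\Gamma\times\mathbb R$. Its phase at frequency $k$ is
$$\theta_\alpha^k(t,x)=k(\tau_\alpha t+\xi_\alpha x)+o_\alpha,$$
which is additive in $\alpha$. If $\xi_\alpha\ne0$, its speed is $c_\alpha=\tau_\alpha/\xi_\alpha$. We identify $\eta\in\Gamma$ with the label $(\eta,0)$.

**Lemma 3.1 (Resonant nonlinearity).** *There are disjoint finite sets of labels $\Omega_j$, $j\in\mathbb Z/10\mathbb Z$, and a constant $C_*$ with the following properties. On $\bigcup_j\Omega_j$ we have $\xi_\alpha>0$, and the speeds are positive and pairwise distinct. For each $R$ there is an integer $d$ with $R\le d\le C_*R$, and for each $\alpha\in\Omega_j$ a homogeneous polynomial $F_\alpha$ of degree $2d$ in $(y,\bar y)$, where $y=(y_{\alpha'})_{\alpha'\in\Omega_{j+1}}$, such that for all $z\in\mathbb C$ and $k>0$,*
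$$y_{\alpha'}=\big\langle z\,e^{i\theta_{\alpha'}^{Rk}}\big\rangle\ \text{ for all }\alpha'\in\Omega_{j+1}\quad\Longrightarrow\quad F_\alpha(y)=|z|^{2d}e^{i\theta_\alpha^k}.\tag{3.1}$$

*Proof.* Write $\theta_\alpha=\theta^{Rk}_\alpha$ and $y_\alpha=\langle ze^{i\theta_\alpha}\rangle$. Let
$$\mathcal E=\{\pm\eta_1,\dots,\pm\eta_4,\ \pm(\eta_1+\eta_2)\}.$$
For each $\eta\in\mathcal E$ we first find a quadratic form $Q_\eta$ such that $Q_\eta(y)=|z|^2e^{i\theta_\eta}$.

In the polynomial case, we take an auxiliary label $a$ and put $Q_\eta=y_{a+\eta}\,\bar y_a$.

In the real case, we use the identity
$$2y_\alpha y_{\alpha'}=|z|^2\big(\cos(\theta_\alpha-\theta_{\alpha'})+\cos(\theta_\alpha+\theta_{\alpha'}+2\arg z)\big).$$
Let $\delta=(\eta,o)$ and $\varpi=(0,0,\pi/2)$, and let $a,a'$ be auxiliary labels. Then
$$y_{a+\delta}\,y_a-y_{a+\delta+\eta}\,y_{a-\eta}=\tfrac12|z|^2(\cos\theta_\delta-\cos\theta_{\delta+2\eta}),$$
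$$y_{a'+\delta}\,y_{a'}+y_{a'+\delta+\eta+\varpi}\,y_{a'-\eta+\varpi}=\tfrac12|z|^2(\cos\theta_\delta+\cos\theta_{\delta+2\eta}).$$
The sum is $|z|^2\cos\theta_\delta$. The choices $o=0$ and $o=-\pi/2$ give the real and imaginary parts of $Q_\eta$.

We carry this out once for each $j$, and let $\Omega_j$ be the set of labels that occur. Each auxiliary label is taken of the form $(P^2,P,0)$, with a new large integer $P$ every time. The labels built on it have first two coordinates $(P^2,P)+h\eta$, with distinct values of $h\in\{-1,0,1,2\}$. For large $P$ the vector $(P^2,P)$ is not parallel to $\eta$, so their speeds are distinct. These speeds equal $P+O(1)$. Taking the integers $P$ far apart makes all speeds positive and distinct.

Zero is a sum of two elements of $\mathcal E$, and also of three. So any element of $\Gamma$ whose coordinates have $\ell^1$ norm at most $d-2$ is a sum of exactly $d$ elements of $\mathcal E$. We can therefore choose $d\in[R,C_*R]$ such that, for every label $\alpha$ in use,
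$$R^{-1}(\tau_\alpha,\xi_\alpha)=\eta^{(1)}+\dots+\eta^{(d)},\qquad\eta^{(h)}\in\mathcal E.$$
For $\alpha\in\Omega_j$, using the forms $Q_\eta$ attached to $\Omega_{j+1}$, both polynomials
$$e^{io_\alpha}\prod_{h=1}^dQ_{\eta^{(h)}}\qquad\text{and}\qquad e^{io_\alpha}\prod_{h=1}^d\overline{Q_{-\eta^{(h)}}}$$
satisfy (3.1). We take the second one for the auxiliary labels of the polynomial case, and the first one otherwise. ∎

### 3.2. The system

Let $e_1,\dots,e_m$ be the canonical basis, and define $m\times m$ matrices by
$$Jw=(w_2,\dots,w_m,0),\qquad Bw=w_1e_m.$$
The unknown is $U=(w_\alpha)$, with one vector of size $m$ for each label. For $\alpha\in\Omega_j$ the equation is
$$(\partial_t-c_\alpha\partial_x)w_\alpha=\beta_j(t)\Big(\xi_\alpha^{-1}\big(J+\mu(t)^2J^T\big)\partial_xw_\alpha+bBw_\alpha\Big)+\chi_j(t)\langle F_\alpha(y)\rangle e_1,\tag{3.2}$$
where $y=(w_{\alpha',1})_{\alpha'\in\Omega_{j+1}}$. The constant $b$, with $|b|=1$, and the smooth real functions $\beta_j$, $\chi_j$, $\mu$, with $\mu(0)=0$, are chosen in Section 4.1. We abbreviate (3.2) as
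$$\mathcal LU=\mathcal N(U),$$
where $\mathcal N$ collects the terms that contain the $F_\alpha$.

The eigenvalues of the principal matrix $A(t)$ are
$$-c_\alpha-2\beta_j\mu\,\xi_\alpha^{-1}\cos\frac{h\pi}{m+1},\qquad1\le h\le m.\tag{3.3}$$
For small $|t|$ they are negative, and different blocks have disjoint spectra. So the system is hyperbolic of multiplicity $m$ near $t=0$, and strictly hyperbolic there when no $\beta_j\mu$ vanishes.

In the polynomial case, we may take $\bar w_a$ as unknown in place of $w_a$ for each auxiliary label $a$. This leaves $A$ unchanged. By the last choice in the proof of Lemma 3.1, it makes the right-hand side a holomorphic polynomial. We keep the variables $w_\alpha$ in the proofs.

### 3.3. The ansatz

Let $k_n=R^n$. The indices of $\Omega$, $\beta$ and $\chi$ are read modulo $10$. Given $v_n(t)\in\mathbb C^m$, let $u_n$ have the components $\langle v_ne^{i\theta_\alpha^{k_n}}\rangle$ for $\alpha\in\Omega_n$, and zero for the other labels. Suppose that
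$$v_n'=\beta_n\big(ik_n(J+\mu^2J^T)+bB\big)v_n+g_n(t)e_1.\tag{3.4}$$
Then $\mathcal Lu_n$ has the components $\langle g_ne^{i\theta_\alpha^{k_n}}\rangle e_1$, $\alpha\in\Omega_n$. By (3.1),
$$g_n=\chi_n|v_{n+1,1}|^{2d}\quad\Longrightarrow\quad\mathcal Lu_n=\mathcal N(u_{n+1}).\tag{3.5}$$

We rescale (3.4) by setting $v_{n,h}=(-ik_n^{-1/m})^{h-1}z_{n,h}$. Then $v_{n,1}=z_{n,1}$ and $|v_n|\le|z_n|$, and the equation becomes
$$z_n'=\beta_n\lambda_nM\big(k_n^{1/m}\mu\big)z_n+g_ne_1,\tag{3.6}$$
where
$$\lambda_n=k_n^{1-1/m},\qquad M(a)=J+\kappa B-a^2J^T,\qquad\kappa=i^{m-1}b.$$

## 4. Growth of the propagators and construction of the chain

In this section the constants $c,C,C_0$ depend only on $m$ and on the integer $l$ below. The meaning of "$n$ large" may depend on $R$. We write $I_n=(t_{n+1},t_n]$.

### 4.1. Choice of the coefficients

**The real case.** Choose $b=\pm1$ so that $\kappa\in\{1,i\}$. The matrix $M(0)$ is unitary. Its eigenvalues are the $m$-th roots of $\kappa$, and the $(1,1)$ entry of each spectral projector is $1/m$. Exactly one eigenvalue, $1$ or $e^{i\pi/(2m)}$, has the largest real part, and this real part is positive. By perturbation there are $a_0\in(0,1)$ and $\gamma_0>0$ such that
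$$|e^{\Lambda M(a_0)}|\le Ce^{\gamma_0\Lambda}\quad(\Lambda\ge0),\qquad\big|(e^{\Lambda M(a_0)})_{11}\big|\ge ce^{\gamma_0\Lambda}\quad(\Lambda\text{ large}).\tag{4.1}$$
Put
$$t_n=1/n,\qquad\varepsilon_n=e^{-\sqrt n},\qquad\Lambda_n=\varepsilon_n\lambda_n,\qquad\sigma=1-1/m.$$
Let $\psi_n^-$ and $\psi_n^+$ be rescaled translates of one nonnegative bump function, of integral one, supported inside the first and the second half of $I_n$ respectively. Set
$$\chi_j=\sum_{n\equiv j}\varepsilon_n\psi_n^-,\qquad\beta_j=\sum_{n\equiv j}\varepsilon_n\psi_n^+,\qquad\mu(t)=a_0\sum_{n\ge1}\big(k_n^{-1/m}-k_{n+1}^{-1/m}\big)\int_0^t\psi_n^-.$$
These functions vanish for $t\le0$. They are $C^\infty$, because $\varepsilon_n$ and $k_n^{-1/m}$ decay faster than any power of $n$. On the second half of $I_n$ we have $\mu=a_0k_n^{-1/m}$.

**The polynomial case.** Here $m$ is even. Take $b=i^{1-m}$, so that $\kappa=1$, and put
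$$\beta_j=\chi_j=1,\qquad\mu=t^l,\qquad t_n=k_n^{-1/(ml)},\qquad\Lambda_n=\lambda_nt_n=k_n^\sigma,\qquad\sigma=1-\frac1m-\frac1{ml}.$$
The integer $l\ge4$ is chosen so that $1/\sigma\le s$.

In both cases $1/3<\sigma<1$. With $r=R^\sigma$ we have
$$r/2\le\Lambda_{n+1}/\Lambda_n\le r,\qquad\log k_n=o(\Lambda_n),\qquad\Lambda_n=o(k_n).\tag{4.2}$$

### 4.2. An upper bound that is uniform in the frequency

Let $S(t,t')$ be the propagator of $\mathcal L$, and let
$$H(t)=\int_t^1\big(\max_j\beta_j\big)\,\mu^{1-m}.$$

**Lemma 4.1 (Growth of the propagator).** *For $0<t'\le t\le1$, on each Fourier mode $e^{i\xi x}$,*
$$|S(t,t')|\le\mu(t')^{1-m}e^{H(t')-H(t)}.$$
*For $t_n\le t\le1$ we have $\mu(t)^{1-m}\le C_0k_n$ and $H(t)\le C_0\Lambda_n$.*

*Proof.* In each block put $w=D\tilde w$, with $D=\operatorname{diag}(1,\mu,\dots,\mu^{m-1})$. Then $J+\mu^2J^T$ becomes the symmetric matrix $\mu(J+J^T)$, and $B$ becomes $\mu^{1-m}B$. The new term $-D^{-1}D'\tilde w$ is dissipative, since $\mu$ is nondecreasing on $[0,1]$. The energy estimate and the inequalities $|w|\le|\tilde w|\le\mu^{1-m}|w|$ give the first claim.

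The bound on $\mu$ follows from the definitions. In the real case, $H(t_n)=a_0^{1-m}\sum_{p<n}\Lambda_p$. In the polynomial case, $H(t_n)\le t_n^{1-l(m-1)}=\Lambda_n$. ∎

### 4.3. The chain

We say that the index $n$ is *active on $I_p$* if $p-4\le n\le p+5$. Each class modulo $10$ contains exactly one active index.

**Proposition 4.2 (Existence of the chain).** *Let $R$ be large. There are $n_1$ and $\epsilon_*>0$, and for $n\ge n_1$ solutions $v_n$ of (3.4) on $[0,1]$, with $v_n(0)=0$ and $g_n$ continuous, such that:*

- **(a)** $0\le g_n\le\chi_n|v_{n+1,1}|^{2d}$*, and the second inequality is an equality on $[0,t_{n-4}]$;*
- **(b)** $|v_n|\le e^{-\epsilon_*\Lambda_n}$ *on $[0,1]$;*
- **(c)** *if $p\ge n_1$ and $n$ is not active on $I_p$, then $|v_n|\le e^{-8\Lambda_{p+2}}$ on $I_p$;*
- **(d)** *there is $s_n\in(0,t_{n-1}]$ with $|v_{n,1}(s_n)|\ge e^{-2\Lambda_n}$.*

In each case we shall prove that, for $n$ large,
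$$\sup_{[0,1]}|v_n|\le\exp(-c\Lambda_{n-1}/d).\tag{4.3}$$
This gives (b). It also gives (c) for $n\ge p+6$. Indeed, since $3\sigma>1$, for large $R$ we then have
$$\frac{c\Lambda_{n-1}}d\ge\frac{c\,(r/2)^3}{C_*R}\Lambda_{p+2}\ge8\Lambda_{p+2}.$$

### 4.4. Proof of Proposition 4.2: the real case

Let $G_n=|(e^{\Lambda_nM(a_0)})_{11}|$. By (4.1) there is $n_0$ such that
$$\tfrac12\gamma_0\Lambda_n\le\log(\varepsilon_nG_n)\le2\gamma_0\Lambda_n\qquad(n\ge n_0).$$
Define $\rho_n>0$ by $\rho_{n_0}=1$ and $\rho_n=\varepsilon_nG_n\,\rho_{n+1}^{2d}$. Since $d$ is large, induction gives
$$e^{-\Lambda_n}\le\rho_n\le\exp\big(-\gamma_0\Lambda_{n-1}/(4d)\big)\qquad(n>n_0).\tag{4.4}$$

Let $v_n$ solve (3.4) with $v_n(0)=0$ and $g_n=\rho_nG_n^{-1}\psi_n^-$. Then $v_n=0$ on $[0,t_{n+1}]$, which gives (c) for $n\le p-5$. At the midpoint of $I_n$ we have $z_n=\rho_nG_n^{-1}e_1$. On the second half of $I_n$, equation (3.6) reads $z_n'=\Lambda_n\psi_n^+M(a_0)z_n$. Therefore
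$$|v_{n,1}(t_n)|=\rho_n,\qquad\sup_{[0,t_n]}|v_n|\le C\rho_n.$$
This proves (d), with $s_n=t_n$.

The function $v_n$ is constant on $[t_n,t_{n-9}]$, and solves the homogeneous equation afterwards. Lemma 4.1 gives
$$\sup_{[0,1]}|v_n|\le Ck_n\,e^{C_0\Lambda_{n-9}}\rho_n.$$
We have $\Lambda_{n-9}\le(2/r)^8\Lambda_{n-1}$, and $d(2/r)^8\to0$ as $R\to\infty$. So (4.3) follows from (4.4) and (4.2).

It remains to check (a). On $I_n$ the function $v_{n+1}$ is constant, so
$$\chi_n|v_{n+1,1}|^{2d}=\varepsilon_n\psi_n^-\rho_{n+1}^{2d}=g_n.$$
Outside $I_n$ we have $g_n=0$. On $[0,t_{n-9}]\setminus I_n$, either $\chi_n$ or $v_{n+1}$ vanishes. ∎

### 4.5. Proof of Proposition 4.2: the polynomial case

For a continuous function $g\ge0$ on $[0,1]$, let $\mathcal G_ng$ be the solution of
$$z'=\lambda_nM(a)z+ge_1,\qquad a=(t/t_n)^l,\qquad z(0)=0.\tag{4.5}$$
This is equation (3.6), and its coefficients are real. In this subsection $\|\cdot\|$ is the supremum norm on $[0,1]$.

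**Lemma 4.3 (Growth and saturation).** *There are $K\ge1$ and $\epsilon\in(0,1/2)$, depending only on $m$ and $l$, such that for $n$ large, $z=\mathcal G_ng$ satisfies*
$$\|z\|\le e^{C\Lambda_n}\|g\|,\tag{4.6}$$
$$\|z\|\le k_n^C\Big(\sup_{[0,Kt_n]}|z_1|+\|g\|\Big),\tag{4.7}$$
$$\|z\|\ge m^{-1/2}e^{\epsilon\Lambda_n/2}\int_0^{\epsilon t_n}g.\tag{4.8}$$

*Proof.* *Large times.* With $\Delta=\operatorname{diag}(1,a,\dots,a^{m-1})$ we have
$$\Delta^{-1}M(a)\Delta=a\,(J-J^T+a^{-m}B).$$
Let $P$ be the characteristic polynomial of $J-J^T$. Its roots $2i\cos(h\pi/(m+1))$ are simple. The characteristic polynomial of $J-J^T+\nu B$ is $P-\nu$. Since $m$ is even, $P$ is real on the imaginary axis. So for $\nu$ in some interval $[0,\nu_0]$, the eigenvalues of $J-J^T+\nu B$ remain simple and purely imaginary, and this matrix is diagonalized smoothly in $\nu$.

Choose $K\ge1$ with $K^{-lm}\le\nu_0$. For $t\ge Kt_n$ we make both changes of basis. The homogeneous equation becomes skew-adjoint, up to a term bounded by $Ca'/a=Cl/t$. Moreover $|\Delta^{-1}|\le1$ and $|\Delta|\le k_n$. Hence the forward propagator of (4.5) is bounded by $k_n^C$ on $[Kt_n,1]$, and
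$$\|z\|\le k_n^C(Z+\|g\|),\qquad Z=\sup_{[0,Kt_n]}|z|.\tag{4.9}$$
On $[0,Kt_n]$ the matrix $M(a)$ is bounded, so $Z\le e^{C\Lambda_n}\|g\|$. This proves (4.6).

*Control by the first component.* Let $Z_h=\sup_{[0,Kt_n]}|z_h|$, and let $z_0=0$. A dot denotes the derivative in the variable $\lambda_nt$. In this variable the interval $[0,Kt_n]$ has length $K\Lambda_n\ge1$. For $h<m$ we have on this interval
$$z_{h+1}=\dot z_h+a^2z_{h-1}-\delta_{h1}\lambda_n^{-1}g,\qquad|\dot z_{h+1}|\le CZ.$$
Averaging the identity over subintervals of length $\ell\le1$ gives
$$Z_{h+1}\le C\ell^{-1}(Z_h+Z_{h-1}+\|g\|)+C\ell Z.$$
By induction on $h$, for every $\nu>0$ there is $C_\nu$ with $Z_h\le C_\nu(Z_1+\|g\|)+\nu Z$. Hence $Z\le C(Z_1+\|g\|)$, and (4.7) follows from (4.9).

*Small times.* The matrix $M(0)$ is a cyclic permutation. It fixes $\mathbf e=m^{-1/2}(1,\dots,1)$ and preserves $\mathbf e^\perp$. On $\mathbf e^\perp$ we have $M(0)q\cdot q\le\cos(2\pi/m)|q|^2$.

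Write a real solution of the homogeneous equation as $z=X\mathbf e+q$, with $q\perp\mathbf e$. Then
$$\dot X\ge X-a^2|z|,\qquad|q|^{\textstyle\cdot}\le\cos(2\pi/m)|q|+a^2|z|\quad(q\ne0).$$
In the cone $|q|\le\sqrt m\,X$ we have $|z|\le(1+\sqrt m)X$. Choose $\epsilon$ so small that, for $t\le2\epsilon t_n$,
$$a^2(1+\sqrt m)^2<\min\big(\tfrac12,\ 1-\cos(2\pi/m)\big).$$
For these times, $\sqrt m\,X-|q|$ has positive derivative at the nonzero boundary points of the cone. So the cone is forward invariant, and $\dot X\ge X/2$ inside it. The vector $e_1$ lies in the cone, with $X=m^{-1/2}$. Since $g\ge0$, Duhamel's formula gives
$$(\mathcal G_ng)(2\epsilon t_n)\cdot\mathbf e\ \ge\ m^{-1/2}\int_0^{2\epsilon t_n}e^{\lambda_n(2\epsilon t_n-t)/2}g(t)\,dt.$$
This implies (4.8). ∎

Take $R$ so large that $Kt_n\le\epsilon t_{n-1}$, and put $c_1=\epsilon/4$. We say that a nonzero $g\ge0$ is *amplified at level $n$* if
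$$\|\mathcal G_ng\|\ge e^{c_1\Lambda_n}\|g\|.$$
By (4.8), positive constants are amplified at every large level.

**Lemma 4.4 (Transfer to the next frequency).** *Let $n$ be large, let $g$ be amplified at level $n$, and let $z=\mathcal G_ng$. Then*
$$\sup_{[0,Kt_n]}|z_1|\ge\tfrac12k_n^{-C}\|z\|,\qquad\big\|\mathcal G_{n-1}\big(|z_1|^{2d}\big)\big\|\ge e^{c_1\Lambda_{n-1}}\|z\|^{2d}.\tag{4.10}$$
*In particular, $|z_1|^{2d}$ is amplified at level $n-1$.*

*Proof.* The first bound follows from (4.7) and (4.2). The first row of (4.5) gives $|z_1'|\le2k_n\|z\|$. Thus $|z_1|\ge\frac14k_n^{-C}\|z\|$ on a subinterval of $[0,Kt_n]$ of length $\frac18k_n^{-C-1}$. We apply (4.8) at level $n-1$. As $d$ is fixed, the powers of $k_n$ that appear are $e^{o(\Lambda_{n-1})}$, and the second bound follows. ∎

We now construct the chain. Fix a large $n_0$. For $L>n_0$ and a constant $\vartheta>0$, define
$$z_L=\mathcal G_L\vartheta,\qquad z_n=\mathcal G_n\big(|z_{n+1,1}|^{2d}\big)\quad(n_0\le n<L).$$
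By Lemma 4.4 every source is amplified, so no $z_n$ vanishes identically. The function $z_{n_0}$ is homogeneous of positive degree in $\vartheta$. We choose $\vartheta$ so that $\|z_{n_0}\|=1$.

Let $X_n=-\log\|z_n\|$. By (4.10) and (4.6),
$$X_n+c_1\Lambda_n\le2d\,X_{n+1}\le X_n+C\Lambda_n.$$
Since $X_{n_0}=0$ and $d$ is large, we obtain
$$c_1\Lambda_{n-1}/(2d)\le X_n\le\Lambda_n\qquad(n_0<n\le L).\tag{4.11}$$
For fixed $n$, the functions $z_n$ and $z_n'$ are bounded independently of $L$. By Ascoli's theorem and a diagonal argument, we may let $L\to\infty$ along a subsequence. The limits solve (3.6) with $g_n=|z_{n+1,1}|^{2d}$, and they satisfy (4.11) and the first bound in (4.10). This proves (a), (4.3) and, for $n$ large, (d).

It remains to prove (c) for $n\le p-5$. Let $Y_n=-\log\sup_{[0,t_p]}|z_n|$, with values in $[0,+\infty]$. For $n<p$ we have $a\le1$ on $[0,t_p]$, hence $|M(a)|\le2$ there. For large $R$, Gronwall's lemma gives
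$$Y_n\ge2d\,Y_{n+1}-2\lambda_nt_p,\qquad2\lambda_nt_p\le2R^{-1/(ml)}\Lambda_{p-1}\le\tfrac12c_1\Lambda_{p-1}.$$
By (4.11), $2d\,Y_p\ge c_1\Lambda_{p-1}$. So $Y_{p-1}\ge\frac12c_1\Lambda_{p-1}$, and then $Y_n\ge(2d-1)Y_{n+1}\ge RY_{n+1}$ for $n\le p-2$. For $n\le p-5$ and $R$ large we conclude that
$$Y_n\ge\tfrac12c_1R^4\Lambda_{p-1}\ge8r^3\Lambda_{p-1}=8\Lambda_{p+2}.$$
This ends the proof of Proposition 4.2. ∎

## 5. Contraction estimates

From now on $R$ is fixed, so large that Proposition 4.2 holds and $r\ge\max(8,4C_0)$. Constants may now depend on $R$.

### 5.1. Functional spaces

A weight $\omega(\xi)=\delta|\xi|^{1/s}$, with $\delta>0$ and $s>1$, is *admissible* if
$$\omega(k_n\xi_\alpha)\le\tfrac12\epsilon_*\Lambda_n\qquad\text{for all }n\ge n_1\text{ and all }\alpha\in\textstyle\bigcup_j\Omega_j.$$
In the real case there is an admissible weight for each $s>m/(m-1)$, because $\Lambda_nk_n^{-1/s}\to\infty$. In the polynomial case there is one for the given $s$, because $1/s\le\sigma$.

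Let $\mathbb E_\omega$ be the space of series $u(x)=\sum_{\xi\in\mathbb Z[\varphi]}\hat u(\xi)e^{i\xi x}$ such that
$$\|u\|_\omega=\sum_\xi e^{\omega(\xi)}|\hat u(\xi)|<\infty.$$
The weight is even and subadditive, so $\mathbb E_\omega$ is a Banach algebra stable under conjugation. Bounded subsets of $\mathbb E_\omega$ are bounded in $\gamma^s$. The bound of Lemma 4.1 holds for $S(t,t')$ acting on $\mathbb E_\omega$.

Since $\mathcal N$ is a polynomial of degree $2d\ge2$ with no lower order terms, on bounded sets we have
$$\|\mathcal N(U)-\mathcal N(U')\|_\omega\le C\big(\|U\|_\omega+\|U'\|_\omega\big)\|U-U'\|_\omega.\tag{5.1}$$
The constants in (5.1) and in the estimates below do not depend on the admissible weight.

### 5.2. Estimate of the remainder term

By (b) we have $\|u_n(t)\|_\omega\le C|v_n(t)|^{1/2}$. Hence the series
$$U^{\rm app}=\sum_{n\ge n_1}u_n$$
converges in $C([0,1];\mathbb E_\omega)$. By (a), $\mathcal Lu_n$ is at each time a multiple of $\mathcal N(u_{n+1})$ by a number in $[0,1]$. So
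$$\|\mathcal Lu_n\|_\omega\le C\|u_{n+1}\|_\omega,\tag{5.2}$$
and $\mathcal LU^{\rm app}=\sum_n\mathcal Lu_n$, with convergence in the same space. Let
$$\mathcal R=\mathcal N(U^{\rm app})-\mathcal LU^{\rm app}.$$

**Lemma 5.1 (Size of the remainder).** *For $p\ge n_1+5$ and $t\in I_p$,*
$$\sum_{n\text{ not active}}\|u_n(t)\|_\omega+\|\mathcal R(t)\|_\omega\le Ce^{-2\Lambda_{p+2}},\qquad\|U^{\rm app}(t)\|_\omega\le Ce^{-c\Lambda_p}.$$

*Proof.* If $n$ is not active, (b) and (c) give
$$|v_n(t)|^{1/2}\le e^{-2\Lambda_{p+2}}e^{-\epsilon_*\Lambda_n/4}.$$
Summing over $n$ bounds the inactive terms. The ten active terms are bounded by (b), which gives the estimate of $U^{\rm app}$.

Let $U^{\rm act}$ be the sum of the active terms. They occupy ten different sets $\Omega_j$, and each $F_\alpha$ depends on only one of these sets. By (a) and (3.5), on $I_p$ we have
$$\mathcal N(U^{\rm act})=\sum_{n\text{ active}}\mathcal N(u_n)=\sum_{n\text{ active}}\mathcal Lu_{n-1}.$$
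Consequently
$$\mathcal R=\mathcal N(U^{\rm app})-\mathcal N(U^{\rm act})-\sum_{n>n_1,\ n\text{ not active}}\mathcal Lu_{n-1}.$$
We conclude with (5.1) and (5.2). ∎

### 5.3. The fixed point equation

**Proposition 5.2 (Existence of the solution).** *For $T>0$ small, the system (3.2) has a solution $U\in C^\infty([-T,T]\times\mathbb R)$ that vanishes for $t\le0$. For every admissible weight $\omega$,*
$$\|U(t)-U^{\rm app}(t)\|_\omega\le e^{-\Lambda_{p+2}}\qquad(t\in I_p,\ t\le T).$$
*In the real case, $U$ is real.*

*Proof.* Put $\ell(t)=\Lambda_{p+2}$ for $t\in I_p$. This is a nonincreasing function of $t$. For continuous $V:(0,T]\to\mathbb E_\omega$, let
$$|||V|||=\sup_{0<t\le T}e^{H(t)+\ell(t)}\|V(t)\|_\omega.$$
We seek $U=U^{\rm app}+V$, where $V$ is a fixed point of
$$\Phi V(t)=\int_0^tS(t,t')\Big(\mathcal N(U^{\rm app}+V)-\mathcal N(U^{\rm app})+\mathcal R\Big)(t')\,dt'.$$
By Lemma 4.1 and the monotonicity of $\ell$, for any continuous source $F$,
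$$\Big|\Big|\Big|\int_0^tS(t,t')F(t')\,dt'\Big|\Big|\Big|\le\int_0^T\mu^{1-m}e^{H+\ell}\,\|F\|_\omega\,dt'.$$
On $I_p$ we have $\mu^{1-m}\le C_0k_{p+1}$ and $H\le C_0\Lambda_{p+1}\le\frac12\Lambda_{p+2}$. If $|||V|||\le1$, Lemma 5.1 gives on $I_p$
$$\mu^{1-m}e^{H+\ell}\|\mathcal R\|_\omega\le Ck_{p+1}e^{-\Lambda_{p+2}/2},\qquad\mu^{1-m}\|U^{\rm app}+V\|_\omega\le Ck_{p+1}e^{-c\Lambda_p}.$$
By (4.2), both right-hand sides are bounded uniformly in $p$. Using (5.1), we get on the unit ball
$$|||\Phi0|||\le CT,\qquad|||\Phi V-\Phi V'|||\le CT\,|||V-V'|||.$$
So $\Phi$ is a contraction of the unit ball for some $T>0$ that does not depend on $\omega$. The iterates of $0$ do not depend on $\omega$, and they are real in the real case. The same is true of the fixed point.

The function $U$ solves (3.2) for $t>0$, and $\|U(t)\|_\omega\to0$ as $t\to0$. Extend it by zero to $t\le0$. It is then a solution on $[-T,T]\times\mathbb R$, and all its $x$-derivatives are continuous. The equation gives smoothness in $t$. ∎

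## 6. Estimates from below and loss of analyticity

### 6.1. Bounds from below

Let $U=(w_\alpha)$ be the solution given by Proposition 5.2, and fix an admissible weight. If $n$ is active on $I_p$, no other index of its class is active. So for $p$ large and $\alpha\in\Omega_n$,
$$\big\|w_\alpha(t)-\big\langle v_n(t)e^{i\theta_\alpha^{k_n}}\big\rangle\big\|_\omega\le Ce^{-\Lambda_{p+2}}\qquad(t\in I_p).\tag{6.1}$$

**Lemma 6.1 (Estimate from below).** *Every point of $\{t=0\}$ lies in the support of $U$. In the polynomial case, $U(s_n,x)\ne0$ for all $x\in\mathbb R$ and all large $n$.*

*Proof.* Let $s_n\in I_p$, so that $p\ge n-1$. Then $8\Lambda_{p+2}>2\Lambda_n$, and (c) and (d) show that $n$ is active on $I_p$. At $t=s_n$ the error in (6.1) is at most
$$Ce^{-\Lambda_{n+1}}\le Ce^{-4\Lambda_n}.$$
For large $n$ this is less than $|v_{n,1}(s_n)|$.

In the polynomial case it follows that $w_{\alpha,1}(s_n,\cdot)$ has no zero. In the real case it is nonzero at some point of each closed interval of length $2\pi/(k_n\xi_\alpha)$. As $s_n\to0$, the lemma follows. ∎

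A function that vanishes for $t\le0$ and is analytic at $(0,x_0)$ vanishes near that point. So $U$ is analytic at no point of $\{t=0\}$. Together with Section 3.2 and Proposition 5.2, this proves Theorem 2.2. It also gives statements 1 and 2 of Theorem 2.1 for the system (3.2).

### 6.2. Loss of analyticity in space: the real case

Fix $\alpha\in\Omega_0$. For a real function $h\in C^\infty([0,T])$, extended smoothly to $[-T,T]$, we add to (3.2) the scalar equation
$$\partial_tZ=h(t)\,\partial_xw_{\alpha,1}.\tag{6.2}$$
The principal matrix remains block triangular and gains the simple eigenvalue $0$. So the multiplicity is still $m$. The solution
$$Z_h(t,x)=\int_0^th(t')\,\partial_xw_{\alpha,1}(t',x)\,dt'$$
is smooth, vanishes for $t\le0$, and is bounded in $\gamma^s$ for every $s>m/(m-1)$.

**Lemma 6.2.** *There is $h$ such that $Z_h(t,\cdot)$ is nowhere analytic for every rational $t\in(0,T]$.*

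*Proof.* Fix a rational $t_*\in(0,T]$, an open interval $I$ with rational endpoints, and an integer $C_1\ge1$. Consider the set of $h\in C^\infty([0,T])$ such that
$$\sup_I|\partial_x^jZ_h(t_*,\cdot)|\le C_1^{j+1}j!\qquad\text{for all }j.$$
It is closed, convex and symmetric. There are countably many such sets, so by Baire's theorem it is enough to show that each has empty interior.

Suppose that one of them has an interior point. Then it contains a neighborhood of $0$. By linearity, there are $x_0\in I$, $\varrho\in(0,1)$ and an integer $q$ with the following property. For every $h$, the function $Z_h(t_*,\cdot)$ extends holomorphically to the disc $|x-x_0|<2\varrho$, and is bounded there by $C\|h\|_{C^q}$. The same then holds for complex-valued $h$.

Let $n\equiv0\pmod{10}$ be large. Put $K_n=k_n\xi_\alpha$ and
$$h_n(t)=\psi_{n-1}^-(t)\,e^{-ik_n\tau_\alpha t},\qquad\mathcal J_n=\sqrt{\frac{K_n}{2\pi}}\int_{\mathbb R}Z_{h_n}(t_*,x)\,e^{-iK_nx-K_n(x-x_0)^2/2}\,dx.$$
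We have $\int|h_n|=1$ and $\|h_n\|_{C^q}\le k_n^{q+1}$.

*Upper bound.* We replace the segment $[x_0-\varrho,x_0+\varrho]$ by the lower half circle with the same endpoints. At a point $x=x_0+X-iY$ with $X^2+Y^2=\varrho^2$ and $Y\ge0$, the real part of the exponent is
$$-K_n\big(Y+\tfrac12X^2-\tfrac12Y^2\big)\le-\tfrac12K_n\varrho^2.$$
On the rest of the real line, $Z_{h_n}$ is bounded uniformly in $n$ and the Gaussian factor is exponentially small. Hence $|\mathcal J_n|\le e^{-ck_n}$ for large $n$.

*Lower bound.* On $I_{n-1}$ the index $n$ is active, and $v_n$ is constant with $|v_{n,1}|=\rho_n$. The $\mathbb E_\omega$ norm controls the first $x$-derivative. So (6.1) gives, uniformly in $x$,
$$Z_{h_n}(t_*,x)=b_n^+e^{iK_nx}+b_n^-e^{-iK_nx}+O\big(e^{-\Lambda_{n+1}}\big),\qquad|b_n^-|\le|b_n^+|=\tfrac12K_n\rho_n.$$
Using (4.4), we find for large $n$
$$|\mathcal J_n|\ge\tfrac12K_n\rho_n\big(1-e^{-2K_n}\big)-Ce^{-\Lambda_{n+1}}\ge e^{-\Lambda_n}.$$
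Since $\Lambda_n=o(k_n)$, the two bounds contradict each other. ∎

### 6.3. Conclusion

*End of the proof of Theorem 2.1.* The system (3.2), (6.2), with $h$ given by Lemma 6.2, has properties 1 to 3.

Its right-hand side $f$ depends on $t$ only through the twenty functions $\beta_j,\chi_j$. Call them $\phi_1,\dots,\phi_{20}$. To remove this dependence, we add the equations
$$\partial_tY+\partial_xY=0,\qquad\partial_tY_j+(j+1)\partial_xY_j=\phi_j'(t)\,\partial_xY\quad(1\le j\le20).$$
They have the solution $Y=x-t$, $Y_j=\phi_j(t)$. We replace $\phi_j(t)$ by $Y_j$ in $f$, which becomes a polynomial independent of $t$. The new eigenvalues $1,\dots,21$ are simple, because all the previous ones are nonpositive. ∎

*Proof of Corollary 2.3.* Choose an even $m$ with $m/(m-1)<s$. We write the system of Theorem 2.2 in real and imaginary parts.

For statement 1, let $\tau(t)=T\tanh t$. The function $V(t,x)=U(\tau(t),x)$ is smooth on $\mathbb R^2$ and has the stated properties. It solves
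$$\partial_tV+\tau'(t)A(\tau(t))\,\partial_xV=\tau'(t)f(V),$$
which is hyperbolic and analytic in all variables.

For statement 2, let $\phi(x)=\delta x^2/(1+x^2)$, with $\delta\in(0,T/2)$ small. For $|t|<\delta$, put $V(t,x)=U(t-\phi(x),x)$. With $A$ evaluated at $t-\phi(x)$, we have
$$\partial_tV+(\mathrm{Id}+\phi'A)^{-1}A\,\partial_xV=(\mathrm{Id}+\phi'A)^{-1}f(V).$$
This system is analytic. Its characteristic roots $\lambda/(1+\phi'\lambda)$, where $\lambda$ ranges over the eigenvalues of $A$, are real.

The function $V$ vanishes for $t\le0$. For $0<t<\delta$, the support of $V(t,\cdot)$ lies in the compact set $\{\phi\le t\}$. By Lemma 6.1, $V(t,x)\ne0$ at the points where $t-\phi(x)=s_n$ with $n$ large. ∎
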